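# Coded matrix computations with optimal threshold and polynomial condition number for any number of stragglers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramamoorthy and Tang constructed real-valued coded schemes for $n$ workers and $s$ stragglers with optimal recovery threshold and worst-case condition number $O(n^{s+5.5})$. They asked whether numerical stability is possible when $s$ is large. We show that $s$ can be removed from the exponent, with no increase in storage or threshold. For matrix-matrix multiplication we obtain condition number at most $n^C$ for every $s$, where $C$ is an absolute constant. For matrix-vector multiplication we obtain $O(\mu\sqrt{n\log 2\mu})$ with $\mu=\min(s,n-s)$, which is always $O(n^{3/2}\sqrt{\log n})$. Conversely, every scheme with $s\le n/2$ has condition number at least $\sqrt{ns}/8$. The constructions are existence results and use very fine partitions of the input matrices.

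## I. Introduction

Coded computation protects a distributed matrix product against slow or failed workers, called stragglers. Each worker multiplies linear combinations of blocks of the inputs, and the master node recovers the product from the first responses by solving a linear system. Over the reals, this system must be well conditioned for every possible set of responding workers.

Ramamoorthy and Tang [1] achieved the optimal threshold with condition number $O(n^{s+5.5})$. This is polynomial only for fixed $s$, and they posed the case of many stragglers as an open problem. We give polynomial bounds for all $s$.

An encoder that knew the set $S$ of responding workers could repair its own ill-conditioned directions. The encoder is fixed in advance, but the linear system seen by the master does depend on $S$. We design that system so that it computes the repair for $S$ and applies it.

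Section II states the problem, and Section III reviews earlier work and summarizes the results. Section IV contains the schemes, Section V the lower bound, and Section VI the remaining questions. The lemmas are proved in the Appendix.

## II. Problem Formulation

We use the model of [1] with column-wise splitting. The master wants $\mathbf A^T\mathbf B$. It divides $\mathbf A$ into $k_A\ell_A$ block-columns and $\mathbf B$ into $k_B\ell_B$ block-columns. Worker $i\in[n]$ stores the linear combinations given by the rows of
$$G_i^A\in\mathbb R^{\ell_A\times k_A\ell_A},\qquad G_i^B\in\mathbb R^{\ell_B\times k_B\ell_B},$$
and returns their pairwise products. The storage fractions are exactly $1/k_A$ and $1/k_B$. Matrix-vector multiplication is the case $k_B=\ell_B=1$.

The optimal threshold is $k=k_Ak_B$ [2], and we put $s=n-k\ge1$. Throughout, $S$ denotes a $k$-element subset of $[n]$. Its *recovery matrix* $G_S$ is the square matrix obtained by stacking $G_i^A\otimes G_i^B$ for $i\in S$.

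**Definition 1.** The *worst-case condition number* of a scheme is $\kappa=\max_S\|G_S\|\,\|G_S^{-1}\|$. When it is finite, the scheme has threshold $k$.

The letter $C$ denotes absolute constants that may change from line to line. A *contraction* is a linear map of operator norm at most one.

## III. Background, Related Work and Summary of Contributions

Polynomial codes [2] require inverting real Vandermonde matrices, which are exponentially ill conditioned [3]. Fahim and Cadambe [4] obtained $O(n^{2s})$. The rotation embedding of [1] reduces decoding to Vandermonde matrices on roots of unity and gives $O(n^{s+5.5})$ for odd $n$.

A sharper analysis cannot make that scheme stable for large $s$. Barnett [5] proved exponential lower bounds for the relevant Fourier submatrices, and Shah and Urschel [6] found the exact rate, about $1.79^n$ when $s\approx n/2$.

Random codes were proposed in [7]. However, Shmalo [8] showed that the worst square submatrix of a Gaussian generator matrix is also exponentially ill conditioned at constant rate. Convolutional codes [9] have a computable bound on the condition number but need extra storage. Erasure-robust frames [10] obtain stability from more responses than the minimum.

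**Table I.** Schemes with threshold $k$ and no extra storage. Here $\mu=\min(k,s)$.

| Scheme | Task | Worst-case condition number |
|---|---|---|
| Polynomial [2] | matrix-matrix | exponential in $k$ |
| Orthogonal polynomial [4] | matrix-matrix | $O(n^{2s})$ |
| Rotation embedding [1] | both | $O(n^{s+5.5})$ |
| Theorem 2 | matrix-vector | $O(\mu\sqrt{n\log2\mu})$ |
| Theorem 3 | matrix-matrix | at most $n^C$ |
| Any scheme with $k\ge2$ (Theorem 4) | both | at least $\frac k4\sqrt{(s+1)/n}$ |

### A. Summary of contributions

- Matrix-matrix multiplication admits a polynomial condition number at the optimal threshold, for all $n$, $k_A$ and $k_B$.
- For matrix-vector multiplication with $s\le n/2$, the optimal condition number lies between $\sqrt{ns}/8$ and $Cs\sqrt{n\log2s}$.

Several tools come from elsewhere. The programs in Lemma 1 adapt ideas from catalytic computation [11], specifically the interpolation method of Cook and Mertz [12] and Potechin's truth-table construction [13]. Claim 3 is a version of Nie's anti-concentration theorem [14]. Bounding singular values through distances between columns follows Rudelson and Vershynin [15]. Representing quaternions by real matrices extends the rotation embedding of [1].

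## IV. Numerically Stable Distributed Matrix Computation Schemes

In our schemes $\ell_B=1$ and $G_i^B=b_i^T$ for unit vectors $b_i\in\mathbb R^{k_B}$. When $k_B=1$ we take $b_i=1$.

An *encoder* on a Euclidean space $\mathcal V$ is a list of linear maps $G_i:\mathcal V\to\mathbb R^\ell$, and $G$ denotes their stack. We view $v\in\mathcal V\otimes\mathbb R^{k_B}$ as a matrix with $k_B$ columns, carrying the Frobenius norm. Maps on $\mathcal V$ act on each column, and
$$G_Sv=(G_ivb_i)_{i\in S}. \tag{1}$$
Thus $\|G_S\|\le\|G\|$. If $\dim\mathcal V=k_A\ell$, an orthonormal basis of $\mathcal V$ turns the encoder into a scheme with recovery matrices $G_S$.

For $P\subseteq[n]$, write $\chi_P(S)=(-1)^{|P\cap S|}$.

**Example 1.** Take a matrix-vector scheme with threshold $k$, message $u$ and $\ell=1$. Add an unknown $x$, change worker $i$'s symbol to $G_iu-x$, and put $y=x-2G_iu$. Suppose the symbols of all workers in $S$ vanish. If $i\in S$, then $y=-x$. Otherwise $u=0$ and $y=x$. So the fixed equations enforce $y=\chi_{\{i\}}(S)x$.

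We need a stable form of this example. At first we allow it a few auxiliary equations that depend on $S$. We then remove this dependence by using the parities to compute those same equations.

### A. Parity Modules and Programs

**Definition 2.** A *parity module* for $P$ consists of

- an encoder with $\ell$ symbols per worker on a space $\mathcal V$ of dimension $k_A\ell+D+r$;
- linear maps $x,y:\mathcal V\to\mathbb R^D$ and $\sigma:\mathcal V\to\mathbb R^{r'}$;
- for each $S$, a contraction $\Phi_P(S)\in\mathbb R^{r\times r'}$.

Given $S$ and $v\in\mathcal V\otimes\mathbb R^{k_B}$, write $x,y,\sigma$ for the values at $v$, and put $c=G_Sv$ and $e=\Phi_P(S)\sigma$. The module has *quality* $(\epsilon,\Gamma,\Lambda)$, where $\Gamma,\Lambda\ge1$, if for all $S$ and $v$,
$$\begin{aligned}
\|y-\chi_P(S)x\|&\le\epsilon(\|x\|+\|e\|)+\Lambda\|c\|, &&\text{(M1)}\\
\|\sigma\|&\le\epsilon\|x\|+\Gamma\|e\|+\Lambda\|c\|, &&\text{(M2)}\\
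\|v\|&\le\Lambda(\|x\|+\|e\|+\|c\|). &&\text{(M3)}
\end{aligned}$$

**Definition 3.** A *program* of length $q$ is a product $O_q\Delta_q(S)O_{q-1}\cdots\Delta_1(S)O_0$. The $O_j$ are contractions independent of $S$. Each $\Delta_j$ is diagonal, and each of its diagonal entries is either $1$ or one of the functions $\chi_P$. An entry $\chi_P$ counts as one *use* of $P$.

**Theorem 1.** *Let $\mathcal P$ be a family of subsets of $[n]$. Suppose each $P\in\mathcal P$ has a module, with common $\ell,D,r,r'$, quality $(\epsilon,\Gamma,\Lambda)$, and encoder norm at most $g_0$. Put $\Phi(S)=\bigoplus_P\Phi_P(S)$.*

*Suppose a program of length $q$ is within $\epsilon$ of $\Phi(S)\otimes I_N$ in operator norm for all $S$, and uses only sets in $\mathcal P$, each at most $ND$ times. If $\epsilon\le1/(14q\Gamma)$, there is a scheme with $\ell_A=|\mathcal P|N\ell$ and*
$$\kappa\le\|G\|\max_S\|G_S^{-1}\|\le22q\Gamma\Lambda^2g_0 .$$

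*Proof.* Take the direct sum of $N$ copies of each module, and concatenate their signals. Let $\eta$ be the norm of the concatenation of the vectors $y-\chi_P(S)x$. By Minkowski's inequality, (M1)–(M3) hold for the direct sum.

Assign a separate coordinate of $x$, in a module for $P$, to each use of $P$. Define linear functions of $v$ as follows. Put $p_0=O_0\sigma$. To obtain $p_j$ from $p_{j-1}$, replace every coordinate at which $\Delta_j$ has a use by the corresponding coordinate of $y$, and then apply $O_j$. Impose three kinds of equations:

1. Each assigned coordinate of $x$ equals the coordinate of $p_{j-1}$ at its use.
2. Each unassigned coordinate of $x$ is zero.
3. $p_q=0$.

These are $|\mathcal P|N(D+r)$ equations, and none depends on $S$. Their solutions contain a subspace of dimension $k_A\ell_A$. Our scheme is the restriction of the encoder to this subspace, so $\|G\|\le g_0$.

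On the subspace, $p_j=O_j(\Delta_j(S)p_{j-1}+\eta_j)$ with $\sum_j\|\eta_j\|^2\le\eta^2$. Hence $\|p_j\|\le\|\sigma\|+\sqrt q\,\eta$. Using also $p_q=0$, we get
$$\|x\|\le\sqrt q\|\sigma\|+q\eta,\qquad \|e\|\le\epsilon\|\sigma\|+\sqrt q\,\eta .$$
Now (M1) gives $\eta\le4\epsilon\sqrt q\|\sigma\|+2\Lambda\|c\|$. Therefore
$$\|x\|\le2\sqrt q\|\sigma\|+2q\Lambda\|c\|,\qquad \|e\|\le5\epsilon q\|\sigma\|+2\sqrt q\Lambda\|c\| .$$
Substitute these in (M2). The coefficient of $\|\sigma\|$ on the right is at most $7\epsilon q\Gamma\le\frac12$, so $\|\sigma\|\le7\sqrt q\,\Gamma\Lambda\|c\|$. Finally (M3) gives $\|v\|\le22q\Gamma\Lambda^2\|G_Sv\|$. Since $G_S$ is square, this bounds its inverse. ∎

The matrices $\Phi(S)$ will be complicated functions of $S$. The next lemma shows that the number of uses per copy is small regardless of their complexity.

**Lemma 1.** *Let $E(S)$ be any family of orthogonal $d\times d$ matrices.*

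*(a) If all $E(S)$ are diagonal, then for some $N\le(4n)^n$, the family $E(S)\otimes I_N$ equals a program of length at most $8n^2$. The program uses only singletons, each at most $8ndN$ times.*

*(b) For every $\epsilon>0$ there are an $N$ and a program of length $4$ within $\epsilon$ of $E(S)\otimes I_N$ for all $S$. It uses each $P\subseteq[n]$ at most $4dN/2^n$ times.*

The proof is in Appendix A.

### B. Distributed Matrix-Vector Multiplication

Here $k_B=1$. We first find a random encoder that reads a parity correctly on average. Let $\iota$ be the inclusion $z\mapsto(0,z)$ of $\mathbb R^4$ into $\mathbb R^{k\ell_1}\oplus\mathbb R^4$.

**Lemma 2.** *Let $P\subseteq[n]$ and $0<\epsilon_0<1$. There exist*

- *an integer $\ell_1\le C(\epsilon_0)k\log2k$, independent of $P$, and a Euclidean space $\mathcal U$ of dimension $N_0=k\ell_1+4$;*
- *a surjection $\psi:\mathcal U\to\mathbb R^4$ and a contraction $Y:\mathcal U\to\mathbb R^4$;*
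- *a random encoder on $\mathcal U$ with $\ell_1$ symbols per worker and $\|G\|\le C(\epsilon_0)k\sqrt{n\log2k}$,*

*with the following property. For each $S$ there is an event $\mathcal E$ on which $M:u\mapsto(G_Su,\psi u)$ is invertible, and*
$$\mathbb E\big[1_{\mathcal E}\|M^{-1}\|_F^3\big]\le C,\qquad
\Big|\mathbb E\big[1_{\mathcal E}\tfrac14\operatorname{tr}(YM^{-1}\iota)\big]-\chi_P(S)\Big|\le\epsilon_0,\qquad
N_0\Pr(\mathcal E^c)\le\epsilon_0 .$$
*The constant in the first inequality does not depend on $\epsilon_0$.*

Many independent copies of this encoder yield a module for all $S$ simultaneously, at the loss of a constant factor.

**Lemma 3.** *For every sufficiently large integer $K$, all $P\subseteq[n]$ have modules with common $\ell$ and $r$, with $r'=2r$ and $D=12r$. Their quality is $(CK^{-1/2},C,CK)$, and their encoder norm is at most $C(K)k\sqrt{n\log2k}$. The required size of $K$ is absolute.*

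These lemmas are proved in Appendices C and D.

**Theorem 2.** *For all $1\le k<n$ there is a matrix-vector scheme with storage fraction $1/k$, threshold $k$, and*
$$\kappa\le C\mu\sqrt{n\log2\mu},\qquad \mu=\min(k,s).$$

*Proof.* Use the modules of Lemma 3 for all $2^n$ sets $P$. An $a\times a'$ contraction is a corner of an orthogonal matrix of order $a+a'$. So $\Phi(S)$ is a corner of one of order $d=3r2^n$.

Lemma 1(b) gives a program of length $4$ with at most $12rN=ND$ uses of each $P$. If $K$ is a large absolute constant, Theorem 1 applies and yields
$$\|G\|\max_S\|G_S^{-1}\|\le Ck\sqrt{n\log2k}. \tag{2}$$
This proves the theorem for $k\le s$.

If $s<k$, take an encoder $H$ satisfying (2) with $s$ in place of $k$. Replace it by $H(H^TH)^{-1/2}$, which has orthonormal columns and still satisfies that bound. Complete it to an orthogonal matrix $[G\ H]$. Then
$$G_SG_S^T=I-H_SH_S^T,\qquad H_{S^c}^TH_{S^c}=I-H_S^TH_S .$$
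So the square matrices $G_S$ and $H_{S^c}$ have the same least singular value. Since $\|G\|=1$, the encoder $G$ has the required bound. ∎

### C. Distributed Matrix-Matrix Multiplication

The repair in Lemma 3 is built from singular vectors, and it need not respect the product form (1). For matrix-matrix multiplication we instead repair a system by choosing among spare columns of the encoder of $\mathbf A$.

By symmetry assume $k_A\ge k_B$. Also assume $k_A\ge2$, since replication handles $k=1$. Set
$$r=6n^2-2n,\quad r'=8n^2,\quad D=16n^2rr',\quad h=D+2n^2,\quad \ell_0=8k_Bh .$$
We use notation (1) also when workers own different numbers of rows.

**Lemma 4.** *There are unit vectors $b_1,\dots,b_n\in\mathbb R^{k_B}$ with the following property. Let $d\in\{k_A\ell_0,\,k_A\ell_0\pm h\}$. Let $X=[X_0\ X_1]$ be a standard Gaussian matrix in which one worker owns $\ell_0+k_Bh$ or $\ell_0-k_Bh$ rows and every other worker owns $\ell_0$ rows. Let $X_0$ have $d-n$ columns, and let $X_1$ consist of $2n$ blocks of $n$ columns.*

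*With probability at least $0.9$, we have $\|X\|\le n^C$, and for every $S$ owning exactly $k_Bd$ rows, some block $X'$ of $X_1$ satisfies $\|([X_0\ X']_S)^{-1}\|\le n^C$.*

The proof is in Appendix E.

**Theorem 3.** *For all $k_A,k_B\ge1$ and $n>k_Ak_B$ there is a matrix-matrix scheme with storage fractions $1/k_A$ and $1/k_B$, threshold $k_Ak_B$, and*
$$\kappa\le n^C,\qquad \ell_A\ell_B\le n^{Cn}.$$

*Proof.* We construct a module for each singleton $\{i\}$.

*The matrices.* Take two matrices $X^+$ and $X^-$. In $X^\pm$, worker $i$ owns $\ell_0\pm k_Bh$ rows and every other worker owns $\ell_0$. Thus each worker owns $\ell=2\ell_0$ rows in total.

Put $d^+=k_A\ell_0$ and $d^-=k_A\ell_0-h$. A set $S$ owns either $k_Bd^\pm$ or $k_B(d^\pm+h)$ rows of $X^\pm$. Call that matrix *short* or *full*, respectively. Exactly one matrix is full: $X^+$ if $i\in S$, and $X^-$ otherwise.

Give $X^\pm$ four groups of columns $[X_0\ X_1\ X_2\ X_3]$, of widths $d^\pm-n$, $2n^2$, $D$ and $2n^2$. The first three groups together have $d^\pm+h-n$ columns. Applying Lemma 4 twice to each matrix, we can choose $X^\pm$ of norm at most $K=n^C$ such that, for every $S$:

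- in the short matrix, $X_0$ and one block of $X_1$ form a system with inverse norm at most $K$;
- in the full matrix, $[X_0\ X_1\ X_2]$ and one block of $X_3$ form such a system.

*The module.* The unknowns are $x,y\in\mathbb R^D$ and $u_0^\pm,u_1^\pm,u_3^\pm$. Their total dimension is
$$2k_A\ell_0-h-2n+8n^2+2D=k_A\ell+D+r .$$
The workers' symbols are
$$X_0^\pm u_0^\pm+X_1^\pm u_1^\pm+\delta X_2^\pm(y\pm x)+\delta^2X_3^\pm u_3^\pm ,$$
where $0<\delta\le K^{-2}$ will be fixed below.

Let $\sigma=(u_1^+,u_3^+,u_1^-,u_3^-)$. Let the $0$–$1$ matrix $\Phi^0(S)$ select the following $r$ coordinates of $\sigma$:

- for the full matrix, those of $u_3$ outside the chosen block;
- for the short matrix, all of $u_3$ and those of $u_1$ outside the chosen block.

Put $\Phi_{\{i\}}(S)=\Phi^0(S)/\sqrt{rr'}$.

*Its quality.* Write $e_0=\Phi^0(S)\sigma$ and $z=y-\chi_{\{i\}}(S)x$. In the full matrix $X_2$ multiplies $\delta z$. In the short matrix it multiplies $\delta(z+2\chi_{\{i\}}(S)x)$. Inverting the two chosen systems gives
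$$\begin{aligned}
\text{full:}&\quad \|(u_0,u_1,\delta z,\delta^2u_3)\|\le K\|c\|+2K^2\delta^2\|e_0\|,\\
\text{short:}&\quad \|(u_0,u_1,u_3)\|\le K\|c\|+2K^2\|e_0\|+K^2\delta(2\|x\|+\|z\|).
\end{aligned}$$
These imply (M1)–(M3) with
$$\epsilon=2K^2\delta\sqrt{rr'},\qquad \Gamma=CK^2\sqrt{rr'},\qquad \Lambda=\Gamma\delta^{-2}.$$
Since $\Gamma$ does not depend on $\delta$, some $\delta=n^{-C}$ gives $\epsilon\le1/(14\cdot8n^2\Gamma)$.

*The program.* We factor $\Phi_{\{i\}}(S)=O'E(S)O$ as follows. For each position $(a,a')$ of $\Phi^0$, the diagonal matrix $E(S)$ has the two entries $1$ and $2\Phi^0_{aa'}(S)-1$. The contraction $O$ copies coordinate $a'$ to its $2r$ positions with weight $(2r)^{-1/2}$. The contraction $O'$ sums the $2r'$ positions belonging to $a$ with weight $(2r')^{-1/2}$.

The direct sum over $i$ has order $d=2nrr'$. Lemma 1(a) gives a program with at most $8ndN=ND$ uses of each singleton. Theorem 1 now gives $\kappa\le n^C$ and $\ell_A=2\ell_0nN\le n^{Cn}$. ∎

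**Complexity Analysis:** In both schemes each worker performs a $1/k$ fraction of the uncoded multiplication, in real arithmetic. The master's cost grows with $\ell_A$, which is $n^{O(n)}$ in Theorem 3. In Theorem 2 it is far larger, though it depends only on $n$ and $k$.

**Remark 1.** The exponent in Theorem 3 is large and has not been optimized. For small fixed $s$, the matrix-matrix bound of [1] can be smaller.

## V. Comparison with a Lower Bound

**Theorem 4.** *For $k\ge2$, every scheme, with any $\ell_A$ and $\ell_B$, satisfies*
$$\kappa\ge\frac k4\sqrt{\frac{s+1}n}.$$
*In particular, $\kappa\ge\sqrt{ns}/8$ when $s\le n/2$.*

*Proof.* Assume $\kappa<\infty$. Write $G_i=G_i^A\otimes G_i^B$ and $\ell=\ell_A\ell_B$, and let $G$ be the stack of all $G_i$. Let $v$ be a top right singular vector of $G$. Let $H$ consist of the $a=\lfloor k/2\rfloor$ workers with the largest $\|G_iv\|$. Every $S\supseteq H$ has $\|G_S\|\ge\sqrt{a/n}\,\|G\|$, and hence
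$$\|GG_S^{-1}\|\le\kappa\sqrt{n/a}. \tag{3}$$

Among these sets, choose $S$ minimizing $|\det G_S|$. Let $Q=GG_S^{-1}$, with $\ell\times\ell$ blocks $Q_{ji}$. For $i\in S\setminus H$ and $j\notin S$,
$$|\det Q_{ji}|=|\det G_{S-i+j}|/|\det G_S|\ge1 .$$
Choose such a pair $(j,i)$ minimizing this quantity, and write its value as $\alpha^\ell$. Put $Q'=GG_{S-i+j}^{-1}$.

Extend $Q$ and $Q'$ by zero columns to order $n\ell$, and let $E_j$ select block $j$. Then
$$Q'=Q-Q_{\cdot i}Q_{ji}^{-1}(Q_{j\cdot}-E_j),$$
because both sides have columns in the range of $G$ and agree on the block rows in $S-i+j$.

The subtracted matrix has rank $\ell$. By Minkowski's determinant inequality, the geometric mean of its nonzero singular values is at least
$$\alpha^{-1}\sqrt{(1+s\alpha^2)(1+(k-a)\alpha^2)}\ge\sqrt{(s+1)(k-a+1)} .$$
So $Q$ or $Q'$ has norm at least half the right side. Combine this with (3) and $a(k-a+1)\ge k^2/4$. ∎

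## VI. Conclusions and Future Work

Optimal storage and optimal threshold are compatible with a polynomial condition number for any number of stragglers. Two questions remain open.

First, the exact order is not determined. For matrix-vector multiplication with $s\le n/2$, Theorems 2 and 4 differ by a factor $O(\sqrt{s\log2s})$. For matrix-matrix multiplication the gap is larger.

Second, our partitions are too fine for practical use. We do not know whether polynomial conditioning is possible for all $s$ with $\ell_A$ and $\ell_B$ polynomial in $n$.

## Appendix

### A. Proof of Lemma 1

**(a)** Let $\mathbb F$ be a field of characteristic two with $k+2\le|\mathbb F|\le4n$, and put $N=|\mathbb F|^n$. It suffices to treat one diagonal entry $(-1)^{f(S)}$, where $f(S)\in\mathbb F_2$, and take direct sums.

For $a\in\mathbb F^n$ define $\tilde f(a)=\sum_Sf(S)\prod_{i\in S}a_i$. As a polynomial in $t$, $\tilde f(a+t1_S)$ has degree at most $k$, and its coefficient of $t^k$ is $f(S)$. The sum $\sum_{t\in\mathbb F}t^j$ is $0$ for $1\le j<|\mathbb F|-1$ and is $1$ for $j=|\mathbb F|-1$. Therefore
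$$\sum_{t\in\mathbb F}t^{|\mathbb F|-1-k}\tilde f(a+t1_S)=f(S)\qquad\text{for all }a .$$

Choose an $\mathbb F_2$-linear map $\lambda:\mathbb F\to\mathbb F_2$ with $\lambda(1)=1$. On real functions on $\mathbb F^n$, let $Z_t$ be multiplication by $(-1)^{\lambda(t^{|\mathbb F|-1-k}\tilde f(a))}$, and let $T_t$ be translation by $t1_S$. Then
$$\prod_tT_tZ_tT_t=(-1)^{f(S)}I_N .$$
In the real character basis, $T_t$ is a product of $n$ diagonal matrices. The $i$-th has entries $1$ or $\chi_{\{i\}}(S)$. There are $2|\mathbb F|$ translations in the product, which gives both counts.

**(b)** Let $\mathcal G$ be the compact group of functions $\mathbb F_2^n\to O(d)$, with the metric $\max_a\|g(a)-g'(a)\|$. For each $a\in\mathbb F_2^n$ choose $\phi_a\in\mathcal G$ with $\phi_a(a+1_S)=E(S)$ for all $S$.

We claim that there are a finite list $(g_\omega)_{\omega\in\Omega}$ in $\mathcal G$ and permutations $\pi_a$ of $\Omega$ such that $g_{\pi_a\omega}$ is always within $\epsilon$ of $\phi_ag_\omega$.

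Partition $\mathcal G$ into finitely many nonempty Borel cells $B_j$ of diameter at most $\epsilon/2$. The Haar measures $m_j$ of $B_j$ and $m^a_{jj'}$ of $\phi_aB_j\cap B_{j'}$ satisfy
$$\sum_{j'}m^a_{jj'}=m_j,\qquad \sum_jm^a_{jj'}=m_{j'} .$$
This homogeneous system has integer coefficients. So it has a nonzero solution in nonnegative integers that vanishes wherever the measures do. Using that solution, list $m_j$ copies of a point of $B_j$, and let $\pi_a$ send $m^a_{jj'}$ of them to copies of the point of $B_{j'}$. This proves the claim.

Put $N=|\Omega|2^n$. On $\mathbb R^d\otimes\mathbb R^\Omega\otimes\mathbb R^{\mathbb F_2^n}$ define three orthogonal maps:

- $Z$ acts as $g_\omega(a)$ on block $(\omega,a)$;
- $\Pi$ sends block $(\omega,a)$ to block $(\pi_a\omega,a)$;
- $T$ translates $a$ by $1_S$.

Then $\Pi^{-1}(TZT)\Pi(TZ^{-1}T)$ is block diagonal. Its blocks are $g_{\pi_a\omega}(a+1_S)g_\omega(a+1_S)^{-1}$, each within $\epsilon$ of $E(S)$. Only $T$ depends on $S$. In the character basis it is diagonal, with each $\chi_P$ appearing $d|\Omega|$ times. ∎

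### B. Gaussian Estimates

We use three standard facts. Here $Z$ is a standard Gaussian matrix, $\gamma$ is a standard Gaussian vector, and the other matrices are fixed.

**(F1)** [16] With probability at least $1-e^{-t^2/2}$,
$$\|AZB\|\le\|A\|\|B\|_F+\|A\|_F\|B\|+t\|A\|\|B\| .$$

**(F2)** [17] If $Z$ is $a\times a'$ with $a\ge a'$, its singular values lie within $\sqrt{a'}+t$ of $\sqrt a$ with probability at least $1-2e^{-t^2/2}$.

**(F3)** [18] With probability at least $1-2e^{-t}$,
$$|\gamma^TH\gamma-\operatorname{tr}H|\le C(\sqrt t\|H\|_F+t\|H\|).$$

### C. Proof of Lemma 2

We identify the quaternions $\mathbb H$ with $\mathbb R^4$. Matrices act on the left and scalars on the right. If $\gamma$ is a standard Gaussian quaternion, then $\mathbb E|\gamma|^{-t}<\infty$ for $t<4$.

Let $w\ge4$, and put
$$j_0=\max(0,\lceil k/2-w\rceil),\qquad p=k-2j_0\in[1,2w].$$
For $Q\subseteq[n]$, a *layer for $Q$* is a random matrix $X\in\mathbb H^{n\times k}$. It has $j_0$ columns supported on $Q$, then $j_0$ columns supported on $Q^c$, and finally $p$ unrestricted columns. All permitted entries are independent standard Gaussians. Let $g$ be the last column, and let $g_Q$ be $g$ with its entries outside $Q$ set to zero.

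**Claim 1.** *Suppose $z=|S\cap Q|$ satisfies $|z-k/2|\le w/2$. Then $X_S$ is almost surely invertible. The norm of each row of $X_S^{-1}$, and the modulus of each entry of $\zeta=X_S^{-1}(g_Q)_S$, has third moment at most $C$. Moreover,*
$$p\,\mathbb E(\zeta_k-\tfrac12)=z-k/2 .$$

*Proof.* Restrict all vectors to $S$. If $j_0>0$, both $z-j_0$ and $k-z-j_0$ are at least $w/4$. So the restricted columns are almost surely independent, and the unrestricted ones complete a basis.

Let $\nu_j$ be a unit normal to all columns except the $j$-th column $X^{(j)}$, chosen as a function of those columns. Row $j$ of the inverse is $(\nu_j^*X^{(j)})^{-1}\nu_j^*$. Given the other columns, $|\nu_j^*X^{(j)}|$ is distributed as $\alpha_j|\gamma|$, where $\alpha_j$ is the norm of $\nu_j$ on the support of column $j$.

For an unrestricted column, $\alpha_j=1$. For a column supported on $Q$, the line of $\nu_j$ is uniform in the orthogonal complement of the other restricted columns. That complement splits into a part of dimension $a=z-j_0+1$ on $Q$ and a part of dimension $a'=k-z-j_0$ off $Q$. Thus $\alpha_j^2$ has the $\mathrm{Beta}(2a,2a')$ distribution, with $a,a'\in[w/4,3w]$. It follows that $\mathbb E\alpha_j^{-7/2}\le C$. Columns supported on $Q^c$ are symmetric. Hence every row norm has moment of order $7/2$ at most $C$.

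Next, $\nu_j$ lies in the orthogonal complement of the columns other than $j$ and $k$. This space has quaternionic dimension at most two and is independent of $g$. So every fixed moment of $|\nu_j^*g_Q|$ is bounded, and Hölder's inequality gives $\mathbb E|\zeta_j|^3\le C$.

Finally, write $\nu=\nu_k$ and $g=\nu\gamma+g^\perp$, where $\gamma=\nu^*g$ is independent of $(\nu,g^\perp)$. Then
$$\zeta_k=\|\nu_Q\|^2+\gamma^{-1}\nu^*(g^\perp)_Q .$$
The second term has mean zero. The line of $\nu$ is uniform in a $p$-dimensional space that splits as above, with $z-j_0$ dimensions on $Q$. So $\mathbb E\zeta_k=(z-j_0)/p$. ∎

**The encoder.** For a parameter $t\ge5$, set
$$w=t\sqrt{k\log2k},\qquad m=\lceil tw^2\rceil,\qquad \lambda=\sqrt{km}.$$
Choose $Q_1\subseteq[n]$ uniformly, and put $Q_2=Q_1\triangle P$. Given these sets, take independent layers $X^1,\dots,X^{2m}$, the first $m$ for $Q_1$ and the rest for $Q_2$.

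Let $\mathcal U$ consist of the tuples $u^1,\dots,u^{2m}\in\mathbb H^k$ and $\psi_0,\dots,\psi_{2m}\in\mathbb H$ satisfying
$$\psi_j=\psi_{j-1}+\frac{\pi p}m\Big(\lambda u^j_k-\frac{\psi_{j-1}}2\Big)\mathrm i .$$
Its real dimension is $8mk+4$. Give it the squared norm
$$\sum_j\|u^j\|^2+\frac1m\sum_{j<2m}|\psi_j|^2+|\psi_{2m}|^2 .$$
Let $\psi u=\psi_0$ and $Yu=(-1)^k\psi_{2m}$. Worker $i$ receives the $i$-th entry of $\lambda X^ju^j-g^j_Q\psi_{j-1}$ for each $j$, so $\ell_1=8m$.

**The third moment.** Condition on $Q_1$, and suppose that $z_a=|S\cap Q_a|$ satisfies $|z_a-k/2|\le w/2$ for $a=1,2$. Let $\rho^j$ be the last row of $(X^j_S)^{-1}$. The equation $Mu=(c,\psi_0)$ has the unique solution
$$\begin{aligned}
u^j&=\lambda^{-1}\big((X_S^j)^{-1}c^j+\zeta^j\psi_{j-1}\big),\\
\psi_j&=\psi_{j-1}+\frac{\pi p}m\big((\zeta^j_k-\tfrac12)\psi_{j-1}+\rho^jc^j\big)\mathrm i .
\end{aligned}\tag{4}$$

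Let $\Psi_j$ be the real linear map $(c,\psi_0)\mapsto\psi_j$, and let $\Delta=\Psi_j-\Psi_{j-1}$. Given the earlier layers, $\mathbb E\langle\Psi_{j-1},\Delta\rangle=0$. Indeed, $\Psi_{j-1}$ does not involve $c^j$, the mean of $\zeta_k^j$ is real, and right multiplication by $\mathrm i$ is skew-symmetric. By Claim 1, the conditional $L^3$ norm of $\|\Delta\|_F$ is at most $C(w/m)(1+\|\Psi_{j-1}\|_F)$.

In any Euclidean space, Taylor's formula gives
$$\|a+\Delta\|^3\le\|a\|^3+3\|a\|\langle a,\Delta\rangle+3(\|a\|+\|\Delta\|)\|\Delta\|^2 .$$
Thus $1+\mathbb E\|\Psi_j\|_F^3$ grows by a factor of at most $1+Cw^2/m^2$ per step. Since $m\ge w^2$, it stays below $C$.

By (4), Claim 1 and independence, the Frobenius norm of $(c,\psi_0)\mapsto u^j$ has $L^3$ norm at most $C\sqrt k/\lambda=C/\sqrt m$. Summing squares, with Minkowski's inequality in $L^{3/2}$, gives $\mathbb E\|M^{-1}\|_F^3\le C$.

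**The mean.** When $c=0$, Claim 1 and (4) give
$$\mathbb E\psi_{2m}=\psi_0\prod_{a=1}^2\Big(1+\frac{\mathrm i\pi(z_a-k/2)}m\Big)^m .$$
The product is within $Cw^2/m\le C/t$ of $e^{\mathrm i\pi(z_1+z_2-k)}=(-1)^k\chi_P(S)$. So the conditional mean of $\frac14\operatorname{tr}(YM^{-1}\iota)$ is within $C/t$ of $\chi_P(S)$.

**Truncation.** If some $\|X^j\|$ exceeds $t\sqrt n$, replace the encoder by zero. Then $\|G\|\le2t\sqrt{nkm}$ always holds.

Let $\mathcal E$ be the event that no replacement occurs and both $z_a$ are within $w/2$ of $k/2$. Each $z_a$ is binomial with parameters $k$ and $1/2$. For large $t$, Hoeffding's inequality and (F2) give
$$\Pr(\mathcal E^c)\le4(2k)^{-t^2/2}+Cme^{-t^2n/C}.$$
Hence $N_0\Pr(\mathcal E^c)\to0$ as $t\to\infty$, uniformly in $k\le n$. Restricting to $\mathcal E$ preserves the moment bound. By Hölder's inequality it adds at most $C\Pr(\mathcal E^c)^{2/3}$ to the error in the mean. A sufficiently large $t=t(\epsilon_0)$ completes the proof. ∎

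### D. Proof of Lemma 3

In this proof $C$ does not depend on $K$. Apply Lemma 2 with $\epsilon_0=K^{-3}$, and take $T=K^2r$ independent copies. We use $\mathcal U,G,\psi,Y,M,\iota$ for their direct sums. With $n$, $k$ and $K$ fixed, we will take $r$ sufficiently large.

**Small singular values.** For a given $S$, obtain $W$ from the singular value decomposition of $M$ by inverting the singular values that are at least $1/K$ and discarding the others. Let the diagonal matrix $\Sigma\succeq0$ hold the $r_0$ discarded values. Let $L$ and $R$ hold their left and right singular vectors. For $\xi=Mu$ and $\beta=R^Tu$,
$$u=W\xi+R\beta,\qquad \Sigma\beta=L^T\xi . \tag{5}$$

For a single copy, on $\mathcal E$,
$$\|W\|_F\le\|M^{-1}\|_F,\qquad r_0\le\|M^{-1}\|_F^3/K^3,\qquad \|W-M^{-1}\|\le\|M^{-1}\|_F^3/K^2 .$$
Off $\mathcal E$, use $\|W\|\le K$ and $r_0\le N_0$. There are finitely many sets $S$. By Lemma 2 and the law of large numbers, we can therefore fix the copies so that for every $S$,
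$$\|W\|\le K,\quad \|W\|_F^2\le CT,\quad r_0\le\frac{Cr}K,\quad
\Big|\frac{\operatorname{tr}(YW\iota)}{4T}-\chi_P(S)\Big|\le\frac C{K^2}.$$

**Random projections.** Put $D=12r$. Take three independent matrices with independent centered Gaussian entries:

- $J\in\mathbb R^{4T\times D}$, with variance $1/(4T)$;
- $V:\mathcal U\to\mathbb R^r$, with variance $1/r$;
- $U$, with $r$ columns and variance $1/r$. It consists of $U_{\rm w}$, with a row for each of the $n\ell_1T$ worker symbols, and $U_{\rm in}$, with $4T$ rows.

Let $U_S$ consist of the rows of $U_{\rm w}$ owned by $S$, followed by $U_{\rm in}$. For large $K$, the following hold for all $S$ with probability tending to one as $r\to\infty$:

1. $\|WU_S\|$, $\|VW\|$ and $\|VWU_S\|$ are at most $CK$.
2. $\|W\iota J\|$, $\|J^TYW\|$, $\|VW\iota J\|$ and $\|J^TYWU_S\|$ are at most $C$.
3. $\|L^T\iota J\|$, $\|J^TYR\|$ and $\|J^TYW\iota J-\chi_P(S)I\|$ are at most $C/K$.
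4. The singular values of $U_S^TL$ and $VR$ lie in $[\frac12,2]$, and $\|U_{\rm w}\|\le CK\sqrt{n\ell_1}$.

The bounds involving one Gaussian factor follow from (F1) and (F2) with $t=\sqrt r/4$. For two different factors, use that $V$ and $U_S^T$ have norm at most $C$ on any fixed subspace of dimension at most $12r$.

For the expression quadratic in $J$, apply (F3) with $t=10D$ to each pair of points in a $\frac14$-net of the unit sphere of $\mathbb R^D$. Such a net has at most $9^D$ points. The deviation from the mean is at most $C(\sqrt{DT}+DK)/T\le C/K$. We fix matrices satisfying 1–4.

**The module.** Let $\mathcal V$ consist of the triples $(u,x,f)\in\mathcal U\oplus\mathbb R^D\oplus\mathbb R^r$ with $\psi u=Jx+U_{\rm in}f$. Its dimension is $k\ell+D+r$, where $\ell=\ell_1T$. The workers' symbols are $Gu-U_{\rm w}f$, so the encoder has the stated norm. Also
$$\xi=Mu=(c,0)+\iota Jx+U_Sf .$$

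Let $F=(L^TU_S)^+(VR)^+$, where $+$ denotes the pseudoinverse, so that $\|F\|\le4$. For a small absolute constant $0<\theta\le\frac14$, define
$$y=J^TYu,\qquad \sigma=(K^{-1/2}Vu,\ K^{1/2}f),\qquad \Phi_P(S)=\tfrac12[\theta F\ \ I].$$
Thus $f=2K^{-1/2}e-(\theta/K)FVu$.

**Its quality.** Put $a=\|x\|+K\|c\|+\sqrt K\|e\|$. Substituting the formula for $f$ in (5) gives
$$\Big(\Sigma+\frac\theta KI\Big)\beta=L^T(c,0)+L^T\iota Jx+\frac2{\sqrt K}L^TU_Se-\frac\theta K(VR)^+VW\xi .$$
Since $\Sigma\succeq0$, bounds 1–4 imply
$$\|\beta\|\le Ca/\theta+2\|VW\xi\|,\qquad \|VW\xi\|\le C(a+K\|f\|).$$
Consequently
$$K\|f\|\le2a+4\theta(\|VW\xi\|+2\|\beta\|)\le Ca+C\theta K\|f\| .$$
Fix $\theta$ so that the last term can be absorbed on the left. Then $K\|f\|$, $\|\beta\|$, $\|Vu\|$ and $\|u\|$ are all at most $Ca$. This gives (M3). It also gives $\|\sigma\|\le Ca/\sqrt K$, which is (M2). Finally,
$$\|y-\chi_P(S)x\|\le\frac CK\|x\|+C\|c\|+C\|f\|+\frac CK\|\beta\|\le\frac{Ca}K,$$
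which gives (M1). One sufficiently large $r$ works for every $P$. ∎

### E. Proof of Lemma 4

Put $g=\lfloor(k_B-1)/2\rfloor$.

**Claim 2.** *There are unit vectors $b_i\in\mathbb R^{k_B}$ and $\tau=n^{-C}$ such that:*

*(i) for every unit $\beta$, fewer than $k_B+g$ indices satisfy $|\langle b_i,\beta\rangle|<\tau$;*

*(ii) each $b_i$ has distance at least $\tau$ from the span of any $k_B-g-1$ others.*

*Proof.* The case $k_B=1$ is immediate. Otherwise choose the $b_i$ independently and uniformly. The projection of $b_i$ onto a fixed $j$-dimensional subspace has norm at most $t$ with probability at most $(C\sqrt{k_B}\,t)^j$.

So (ii) fails with probability at most $n^{k_B}(C\sqrt{k_B}\,\tau)^{g+1}$. The sphere has a $\tau$-net with at most $2k_B(3/\tau)^{k_B-1}$ points [15]. So (i) fails with probability at most
$$2k_B(3/\tau)^{k_B-1}(Cn\sqrt{k_B}\,\tau)^{k_B+g}.$$
Both bounds are at most $n^{Ck_B}\tau^{g+1}$, and $g+1\ge k_B/2$. ∎

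**Claim 3.** *Let $Z$ be a $p\times p$ matrix with centered, jointly Gaussian entries. Suppose $\operatorname{Var}\langle w,Z\beta\rangle\ge\theta^2>0$ for all unit vectors $w,\beta$. Then $\Pr(\sigma_{\min}(Z)\le t)\le p^3t/\theta$.*

*Proof.* Write $Z=\sum_{a\le p^2}\gamma_aZ_a$ with independent standard Gaussians $\gamma_a$.

First, $Z$ is almost surely invertible. Otherwise take a point where its rank is maximal, with unit vectors $w$ and $\beta$ in the left and right kernels. Some $\langle w,Z_a\beta\rangle$ is nonzero, so a small change in $\gamma_a$ increases the rank, a contradiction.

The function $\varphi(\gamma)=\sigma_{\min}(Z)$ is Lipschitz. At a point where it is positive and differentiable, let $w,\beta$ be corresponding singular vectors. The function $\|Z\beta\|$ touches $\varphi$ from above there. Hence $\partial_a\varphi=\langle w,Z_a\beta\rangle$, and $\|\nabla\varphi\|\ge\theta$.

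On a coordinate line, $\det(Z^TZ-y^2I)$ is a polynomial of degree at most $2p$. It vanishes identically for only finitely many $y$. So $\varphi$ takes almost every value at most $2p$ times on that line. The one-dimensional area formula gives
$$\theta\Pr(\varphi\le t)\le\sum_a\mathbb E\big[|\partial_a\varphi|1_{\varphi\le t}\big]\le p^2\cdot\frac{2pt}{\sqrt{2\pi}}\le p^3t .\qquad∎$$

We now prove the lemma with the vectors of Claim 2.

**Step 1: rows of few workers.** Call a matrix $\tilde X$ *tame* if $\|\tilde X\|\le K_0=n^C$ and $\|\tilde X^Tw\|\ge\|w\|$ for every $w$ supported on at most $k_A-1$ workers.

Such workers own at most $(k_A-\frac78)\ell_0$ rows. After deleting one column, $X_0$ still has at least $(k_A-\frac14)\ell_0$ columns. The square roots of these numbers differ by at least $\frac14\sqrt{\ell_0/k_A}\ge17n^{5/2}$.

By (F2) and a union bound, the following hold with probability at least $0.99$: $\|X\|\le K_0$, the matrix $X_0$ is tame, and it remains tame after any one column is deleted.

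**Step 2: a variance bound.** Let $\tilde X$ be tame, and let $w=(w_i)_{i\in S}$ be a unit vector orthogonal to the range of $\tilde X_S$. We show that for every unit $\beta$,
$$\sum_{i\in S}\|w_i\|^2\langle b_i,\beta\rangle^2\ge\theta^2,\qquad \theta=\frac{\tau}{1+\sqrt nK_0/\tau}. \tag{6}$$

Let $R=\{i\in S:|\langle b_i,\beta\rangle|<\tau\}$ and $H=\sum_{i\in R}\tilde X_i^Tw_ib_i^T$. The same sum over all of $S$ is zero, so $\|H\|_F\le K_0\|w_{S\setminus R}\|$.

Fix $i\in R$. By Claim 2(ii), some unit vector $\beta'$ has $|\langle b_i,\beta'\rangle|\ge\tau$ and is orthogonal to $\min(|R|-1,\,k_B-g-1)$ of the other vectors indexed by $R$. By Claim 2(i), at most $\max(1,2g)\le k_A-1$ workers then contribute to $H\beta'$. Tameness gives $\tau\|w_i\|\le\|H\|_F$.

Hence $1\le(1+\sqrt nK_0/\tau)\|w_{S\setminus R}\|$, which proves (6).

Now let $\gamma$ be a fresh Gaussian column, and let $\mathcal D$ be a subspace orthogonal to the range of $\tilde X_S$. Define
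$$Z\beta=\operatorname{proj}_{\mathcal D}\big(\langle b_i,\beta\rangle\gamma_i\big)_{i\in S}.$$
Then (6) says that $\operatorname{Var}\langle w,Z\beta\rangle\ge\theta^2$ for all unit $w\in\mathcal D$ and all unit $\beta$.

**Step 3: the common columns.** Fix $S$ and a column $j$ of $X_0$. Condition on the other columns of $X_0$, assuming they form a tame matrix. Choose $\mathcal D$ of dimension $(n+1)k_B$ orthogonal to their range.

For a fixed unit $\beta$, we have $\Pr(\|Z\beta\|\le2t)\le(2t/\theta)^{(n+1)k_B}$. If $\|\gamma\|\le K_0$, then $\|Z\|\le K_0$. A net of mesh $t/K_0$ therefore gives
$$\Pr\big(\sigma_{\min}(Z)\le t,\ \|\gamma\|\le K_0\big)\le\big[(6K_0/\theta)(2t/\theta)^n\big]^{k_B}.$$
For a suitable $t=n^{-C}$, the sum of these bounds over all $S$ and $j$ is at most $0.01$.

Outside these events and the exceptional event of Step 1, projection onto $\mathcal D$ shows that each row of any $v_0$ has norm at most $\|(X_0)_Sv_0\|/t$. Thus
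$$\|v_0\|\le\sqrt d\,\|(X_0)_Sv_0\|/t . \tag{7}$$

**Step 4: a spare block.** Condition on a tame $X_0$, and fix $S$ and a block $X'$. For each column of $X'$, condition on the other columns and choose $\mathcal D$ of dimension $k_B$ orthogonal to the range of the other $d-1$ columns of $[X_0\ X']$.

Apply Claim 3 with $t'=\theta/(8n^4)$. With probability at least $7/8$, all $n$ resulting maps $Z$ have least singular value at least $t'$. In that case $c=[X_0\ X']_S(v_0,v_1)$ implies
$$\|v_1\|\le\sqrt n\,\|c\|/t' .$$
When (7) holds and $\|X\|\le K_0$, we also get $\|v_0\|\le\sqrt d\,(\|c\|+K_0\|v_1\|)/t$. So the inverse has norm at most $n^C$.

Given $X_0$, the $2n$ blocks are independent. The probability that all of them fail for some $S$ is at most $2^n8^{-2n}<0.01$. The total failure probability is below $0.1$. ∎
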